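# When does mispricing persist in oscillating?

Claude

*Autonomous unpublished manuscript*

# Sharp thresholds and quasiperiodic attractors in a chartist-fundamentalist model

## Abstract

We study the stock market model of Gardini, Radi, Schmitt, Sushko and Westerhoff, in which fundamentalists trade only outside a band around the fundamental value. Its main result identifies a parameter region in which fixed points *may* coexist with "weird quasiperiodic attractors". We prove that quasiperiodic attractors exist for every market impact $0<b<1$ of chartists and a positive-measure set of market impacts $c$ of fundamentalists. They are Cantor sets of finite positive length, on which mispricing samples a wave of irrational period. As $c$ decreases to the lower boundary of the region, oscillations disappear and reappear infinitely often if and only if $b\le 1/2$. As $b\to0$, we determine the fate of every trajectory for all but a vanishing fraction of the region. For all parameters, the bounded dynamics have zero topological entropy.

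# 1 Introduction

Stock prices can reflect all available information, as in Fama (1970), only if somebody trades on it. Grossman and Stiglitz (1980) point out that such trading must be rewarded by mispricing. Gardini et al. (2024) build this idea into a chartist-fundamentalist model in which small mispricing does not attract fundamentalists. Mispricing may then settle at a constant level or keep oscillating.

Their Proposition 2 classifies the dynamics by the market impacts $b$ of chartists and $c$ of fundamentalists. For $0<b<1$, a segment of fixed points attracts all trajectories in region R1, where $c<2(1-b)$. In region R2, where $2(1-b)<c<2(1+b)$, weird quasiperiodic attractors may coexist with this segment. The proposition does not say where in R2 they do.

Gardini et al. (2025a, 2025b) explore such attractors in wider classes of maps. Their examples rest on simulations, and they infer quasiperiodicity and the absence of chaos from the absence of hyperbolic cycles. They also conjecture that these attractors have no fractal structure. A reduction to circle rotations is available when the dynamics are one-dimensional (Gardini et al. 2025b, 2025c), but they exclude that case from the notion of a weird attractor. We know of no earlier proof that a weird attractor is governed by an irrational rotation.

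Our findings are as follows.

- If $b>1/2$, oscillations exist for all $c$ slightly above $2(1-b)$. If $b\le1/2$, region R2 contains infinitely many intervals of $c$ without any oscillation.
- For every $0<b<1$, truly quasiperiodic attractors occur for a positive-measure set of $c$ accumulating at $2(1-b)$. Hence the boundary of R1 is sharp for every $b$.
- For small $b$, and up to a vanishing fraction of parameters, the lower half of R2 has only fixed point dynamics. The upper half has exactly one further attractor, which is quasiperiodic.
- The topological entropy is always zero, and in R1 and R2 the long-run dynamics take place on a set of dimension one.

We do not classify every parameter in R2. Section 4 states what remains open.

Several tools are borrowed. Our rescaled dynamics are close to an interval translation map in the sense of Boshernitzan and Kornfeld (1995). Solving a cohomological equation and discarding resonant parameters is the strategy of Arnold (1961). We apply it to the rotation codes of Morse and Hedlund (1940), matching jumps along orbits as is customary for step functions (see Oren 1982). Bounding entropy by expansion and multiplicity follows Buzzi (2001) and Kruglikov and Rypdal (2005a). Gutkin and Haydn (1995) give related bounds for polygon exchanges.

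Section 2 recalls the model, Section 3 presents the results, and Section 4 concludes. The proofs are in Appendices A and B.

# 2 Model setup and law of motion

## 2.1 Model setup

Let $x_t$ be the stock price minus its fundamental value. A market maker moves the price in proportion to excess demand. The orders of chartists contribute $b(x_t-x_{t-1})$ to the price change. Those of fundamentalists contribute $-cx_t$ if $|x_t|>h$, and nothing otherwise. The parameters $b,c,h$ are positive. We disregard shocks and choose units so that $h=1$.

## 2.2 Law of motion

Call period $t$ *active* if $|x_t|>1$. Put $\sigma_t=1$ in active periods and $\sigma_t=0$ otherwise. Then

$$x_{t+1}=(1+b-c\sigma_t)x_t-bx_{t-1}.\tag{1}$$

The map $M:(x_t,x_{t-1})\mapsto(x_{t+1},x_t)$ acts in inactive and active periods, respectively, by

$$J_C=\begin{bmatrix}1+b&-b\\1&0\end{bmatrix},\qquad J_F=\begin{bmatrix}1+b-c&-b\\1&0\end{bmatrix}.$$

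Its fixed points form the segment $S^*=\{(x,x):|x|\le1\}$. Solving (1) for $x_{t-1}$ shows that $M$ is a bijection, and that reversing time replaces $(b,c)$ by $(1/b,c/b)$.

# 3 Analytical results

## 3.1 Preliminary observations

Let $(b,c)$ lie in the stability box $0<b<1$, $0<c<2(1+b)$, where the eigenvalues of $J_F$ are inside the unit circle. Since $M$ differs from $J_F$ by at most $c$, every trajectory eventually has norm below $1+c\sum_{i\ge0}\|J_F^i\|$. This bound is locally uniform in the parameters.

Define

$$k=\frac{c}{1-b},\qquad \kappa=k-2,\qquad u_t=\frac{x_t-bx_{t-1}}{1-b}.$$

Thus $\kappa<0$ in R1 and $\kappa>0$ in R2. The variable $u_t$ is the mispricing at which chartists alone would bring the market to rest. Equation (1) becomes

$$u_{t+1}=u_t-k\sigma_tx_t,\qquad x_{t+1}=bx_t+(1-b)u_{t+1}.\tag{2}$$

A trajectory with finitely many active periods converges to a point of $S^*$. Any other trajectory fails to converge, since $u_t$ jumps by more than $k$ infinitely often. We call it *oscillating*.

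Suppose that $(x_t,u_{t+1})=\pm(X,-U)$ and that the next active period is $t+j$. By (2), $(x_{t+j},u_{t+j+1})=\mp(X',-U')$, where

$$X'=U-b^j(U+X),\qquad U'=kX'-U.\tag{3}$$

## 3.2 Main results

The numbers

$$c_m=2(1-b)\frac{1+b^m}{1-b^m},\qquad m\ge1,$$

decrease from the upper boundary of R2 to its lower boundary.

**Proposition 1:** *Let $0<b<1$.*

*(1) If $b\le1/2$ and $m$ is sufficiently large, there is $c_m'>c_m$ such that $S^*$ is globally attracting for all $c\in(c_m,c_m')$. At $c=c_m$, there is a continuum of $2m$-cycles.*

*(2) If $2(1-b)<c\le1$ and $(b-c)(c-2+2b)\le2(1-b)$, a nonempty open set of initial conditions has oscillating trajectories.*

*Consequently, values of $c$ in R2 with global attraction accumulate at $2(1-b)$ if and only if $b\le1/2$.*

The product in part (2) is at most $(3b-2)^2/4$. For $1/2<b\le0.92$, part (2) therefore covers the whole interval $2(1-b)<c\le1$. This includes the settings $(b,c)=(0.8,1)$ and $(0.6,1)$ simulated by Gardini et al. (2024). Part (1) shows that strengthening fundamentalists may create oscillations and then remove them, many times over.

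We next describe the oscillations. For an integer $m\ge1$ and $\eta>0$, write

$$c=2(1-b)(1+sb^m),\qquad W_\eta(b)=\Big[1+b+\eta,\ \min\{2,\,2b-1+1/b\}-\eta\Big].\tag{4}$$

For every $0<b<1$, the window $W_\eta(b)$ has positive length when $\eta$ is small.

**Proposition 2:** *For every $\eta>0$ there are $\beta_0,C>0$ with the following property. Let $0<b<1$ and $b^m\le\beta_0$. For all $s\in W_\eta(b)$ outside a set of measure at most $Cb^m$, there is a compact set $\mathcal A=-\mathcal A$ with $M(\mathcal A)\subset\mathcal A$ such that:*

*(1) Every trajectory starting in a neighborhood of $\mathcal A$ approaches $\mathcal A$ exponentially fast and accumulates at all of its points. In particular, $\mathcal A$ contains no cycle.*

*(2) $\mathcal A$ is a Cantor set of finite positive one-dimensional Hausdorff measure.*

*(3) There are an irrational $\mu\in(m,m+1)$ and a function $\Phi:\mathbb R\to\mathbb R$ of locally bounded variation, with $\Phi(\tau+\mu)=-\Phi(\tau)$, such that*

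$$x_t=\Phi(\tau+t),\qquad t\in\mathbb Z,$$

*is a trajectory in $\mathcal A$ for every $\tau$. For almost every initial condition in the basin of $\mathcal A$, there is a $\tau$ such that $x_t-\Phi(\tau+t)\to0$ exponentially fast.*

*(4) If $b\le1/2$ and $m\ge m_0(b,\eta)$, every trajectory converges to a point of $S^*$ or is attracted to $\mathcal A$.*

On $\mathcal A$, fundamentalists enter for one period at a time, alternately buying and selling, at intervals of $m$ or $m+1$ periods. A complete boom and bust lasts $2\mu$ periods on average. Letting $m\to\infty$ shows that these attractors occur arbitrarily close to R1, for every $b$.

When chartists are weak, we obtain an almost complete picture of R2, whose width in $c$ is $4b$.

**Proposition 3:** *As $b\to0$, the following holds for all $c$ outside a set of measure $o(b)$.*

*(1) If $2(1-b)<c<2$, the segment $S^*$ is globally attracting.*

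*(2) If $2<c<2(1+b)$, there is an attractor $\mathcal A$ with properties (1)–(3) of Proposition 2 for $m=1$. Every trajectory converges to a point of $S^*$ or is attracted to $\mathcal A$.*

Our last proposition needs no restriction on the parameters. The *itinerary* of a path records, for each period, whether the price is above, within or below the band.

**Proposition 4:** *Let $b,c,B>0$.*

*(1) The solutions $x_{-1},\dots,x_n$ of (1) that are bounded by $B$ have $e^{o(n)}$ different itineraries. For each $\delta>0$, at most $e^{o(n)}$ of them are pairwise $\delta$-separated in the maximum norm. That is, the bounded dynamics have zero topological entropy.*

*(2) In the stability box, the accumulation points of all trajectories together form a set of box dimension one.*

For this model, the absence of fractal structure conjectured by Gardini et al. (2025a) thus holds in the sense of dimension. By Proposition 2, however, an attractor may contain no segment at all.

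Finally, part (1) of Proposition 2 in Gardini et al. (2024) states that for $b>1$ all trajectories outside $S^*$ diverge. This needs a qualification.

**Corollary:** *Let $b>1$. For every $c>0$, almost every trajectory diverges. For a positive-measure set of $c$, there is nevertheless a continuum of bounded quasiperiodic trajectories.*

# 4 Conclusions

Quasiperiodic mispricing occurs with positive probability in the parameters, arbitrarily close to the boundary $c=2(1-b)$. Crossing that boundary slightly guarantees the existence of oscillations exactly when $b>1/2$. However irregular the price paths look, they never generate positive entropy.

Two questions remain open. We have not determined the exact set of global attraction throughout R2. Nor have we proved that, for almost every parameter in R2, every oscillating trajectory approaches a quasiperiodic attractor. Proposition 3 answers both questions only asymptotically. Moreover, $\beta_0$ is not explicit, so Proposition 2 does not certify individual simulated examples.

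# Appendix A

Throughout this appendix, $(b,c)$ lies in the stability box. An *excursion* is a maximal run of periods with $x_t>1$, or with $x_t<-1$. Excursions are finite because $J_F$ is stable.

By symmetry, consider an excursion $x_1,\dots,x_n>1$ with $x_0\le1$. Put $w=u_1-1$ and $w'=-u_{n+1}-1$. By (2), $0<x_1-1\le(1-b)w$. After the excursion, $x_t$ decreases toward $u_{n+1}$ until the next active period. Hence another excursion follows if and only if $w'>0$. It lies on the opposite side and begins with $w'$ in place of $w$.

With $X=1+\xi$ and $U=1+w$, recursion (3) reads

$$\xi'=w-b^j(2+w+\xi),\qquad w'=\kappa+k\xi'-w,\tag{A1}$$

where $j\ge1$ is the least integer giving $\xi'>0$. The excursion reached has length one exactly when these values satisfy

$$b\xi'\le(1-b)(2+w').\tag{A2}$$

In that case,

$$0<\xi'\le(1-b)w,\qquad w'\le\kappa+(c-1)w.\tag{A3}$$

**Lemma:** *Consider either of two limits: (i) $b$ is fixed and $\kappa\downarrow0$; (ii) $b\downarrow0$ and $\kappa=2bs$ with $\eta\le s\le2-\eta$. Sufficiently close to the limit, every oscillating trajectory eventually has only excursions of length one, with $0<\xi,w\le C\kappa$. The constant $C$ depends only on $b$ in case (i), and only on $\eta$ in case (ii).*

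*Proof.* (i) For an excursion as above, put $\xi_t=x_t-1$, $g=b/(1-b)$ and $V_t=(u_t-1+k/2)^2$. Since $u_t=x_t+g(x_t-x_{t-1})$,

$$V_t-V_{t+1}=kx_t\,[2g(\xi_t-\xi_{t-1})-\kappa\xi_t],\qquad 1\le t\le n.$$

We sum, using $\xi_0\le0$ and $\xi_t(\xi_t-\xi_{t-1})\ge(\xi_t^2-\xi_{t-1}^2)/2$ for $t\ge2$. This gives

$$(w+k/2)^2-(w'-\kappa+k/2)^2\ge k\Big[g(2|\xi_0|+\xi_1^2)-\kappa\sum_{t=1}^n x_t\xi_t\Big].\tag{A4}$$

(For $\kappa<0$ this yields $w'\le w+\kappa$, which recovers the known result for R1.)

Eventually $x_t$ and $u_t$ are bounded uniformly in small $\kappa$. So is the last sum, because $k\sum x_t=u_1-u_{n+1}$. If $n\ge2$, then $\xi_2>0$ forces $2\xi_1+|\xi_0|>c>2(1-b)$. For small $\kappa$, (A4) then gives $w'\le w-\eta_0$ with $\eta_0=\eta_0(b)>0$. If $n=1$, (A3) gives $w'\le\kappa+(1-b)w$ for small $\kappa$.

Hence eventually $w\le2\kappa/b$. If $2\kappa/b<\eta_0$, an excursion with $n\ge2$ would then give $w'<0$ and end the oscillation. The bound on $\xi$ follows from (A3).

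(ii) Apply (3) to all consecutive active periods, allowing $X$ and $U$ to have either sign. If $|X|>2|U|$, then $|X'|\le(1/2+b)|X|$. Since always $|X|>1$, at some point $|X|\le2|U|$. From then on, $X'/U$ and $U'/U$ equal $1+O(b)$. So $X$ and $U$ keep a common sign, say positive, and all excursions have length one. Moreover,

$$U'/U=1+\kappa-kb^j(1+X/U)\le1+4b.$$

If $w\ge3b$, then $j=1$ and $U'/U=1+2b(s-2)+O(b^2)\le1-\eta b$. Hence eventually $w\le8b$. ∎

Put $\beta=b^m$, so that (4) means $\kappa=2\beta s$. Let $v=w/(2\beta)$. In limit (i), with $s$ bounded and $m\to\infty$, and in limit (ii), with $m=1$, the Lemma and (A1) eventually give

$$v'=v+s-2b^{j-m}+O(\beta),\qquad b^{j-m}<v.\tag{A5}$$

Call a step *short* if $j\le m$ and *long* if $j>m$. A short step starts from $v>1$, and a long step from $v\le1+O(\beta)$.

### Proof of part (1) of Proposition 1

Put $q_j=b^j/(1-b^j)$. Then $c=c_m$ means $\kappa=4q_m$. At this value, every pair with $U=(1+2q_m)X$ is fixed by (3) with $j=m$. For $X$ slightly above $1$, the intermediate prices lie within the band. This gives the cycles.

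Now let $4q_{m+1}<\kappa<\bar\kappa$. For $b=1/2$, take $\bar\kappa=2q_m$. For $b<1/2$, take $\bar\kappa=2\beta\bar s$ with a fixed $\bar s\in(2b,b+1/2)$. For large $m$ this interval is nonempty and the Lemma applies. In both cases $\kappa<2q_m$, which is equivalent to $\kappa<k\beta$ and to $k(1-\beta)<2$.

Suppose that a trajectory oscillates, and index its late steps by $n$. By (3),

$$kX_{n+1}=U_n+U_{n+1},\qquad U_n=X_{n+1}+q_{j_n}(X_n+X_{n+1}).$$

Hence the partial sums of $\sum(\kappa-4q_{j_n})(X_n+X_{n+1})$ are bounded. Since $4q_{m+1}<\kappa<4q_m$, short and long steps both occur infinitely often.

Let a long step lead to $(\xi,w)$, and a short step lead from there to $(\xi',w')$. By (A1) and (A3),

$$\xi\le2\beta(1-b)(1+O(\beta)),\qquad w\le\kappa+\Big(k-\frac1{1-b}\Big)\xi .$$

The short step has $\xi'\le w-\beta(2+w+\xi)$. Using $k(1-\beta)<2$ twice,

$$w'\le\kappa+w-k\beta(2+\xi)\le2(\kappa-k\beta)+\frac{1-2b}{1-b}\,\xi.$$

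For $b=1/2$ this is negative. For $b<1/2$ it is at most $2\beta(2\bar s-1-2b+O(\beta))$, which is negative for large $m$. So no further excursion occurs, a contradiction. This proves global attraction on an interval with left endpoint $c_{m+1}$. ∎

### Proof of part (2) of Proposition 1

The assumptions say that $\kappa>0$, $c\le1$ and $(b-c)\kappa\le2$. Suppose that an excursion begins with $0<w\le\kappa$. Since $0<\xi'\le(1-b)w$, the number $w'=\kappa+k\xi'-w$ lies in $(0,\kappa]$. Furthermore,

$$b\xi'-(1-b)w'=(b-c)\xi'-(1-b)(\kappa-w)\le2(1-b),$$

which is (A2). Thus the excursion has length one, and another follows with $0<w'\le\kappa$. By induction the trajectory oscillates. This applies to all initial conditions $x_{-1}<1<x_0$ close to $(1,1)$.

For $b>1/2$, the assumptions hold whenever $\kappa>0$ is small. Together with part (1), this gives the last assertion of the proposition. ∎

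### Proof of parts (1)–(3) of Proposition 2

We may assume that $W_\eta(b)\neq\emptyset$, so $1-b\ge2\eta$. Constants depend only on $\eta$, and $\beta=b^m$ is sufficiently small.

**Step 1: A perturbed rotation.** Introduce

$$r=\frac{\log((1-\beta)U-\beta X)}{4\beta(1-b)},\qquad z=\frac{U-X}{2\beta U},\qquad \alpha=\frac{s-2b}{2(1-b)}\in\Big[\frac12,1-\frac\eta2\Big].$$

Let $D=[\alpha-1-\eta/8,\ \alpha+\eta/8]\times[-1,3]$ in the coordinates $(r,z)$. On $D$ we have $\xi=O(\beta)$ and $v=1+2(1-b)r+O(\beta)$. By (4),

$$b+\eta/2\le v\le\min\{3,\ 1/b-\eta/2\}.$$

The price following the state $(X,-U)$ is $2b-1+O(\beta)<1$. The price then decreases until it first falls below $-1$. By (A1) this takes $j\in\{m,m+1\}$ periods, and $j=m$ exactly when $r>0$. Define the *letter* $a=1$ if $r>0$ and $a=0$ otherwise, so that $j=m+1-a$.

With $\lambda=b^{1-a}(1-\beta z)$ and $\nu=s-2\lambda-2\beta s\lambda$, recursion (3) gives

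$$z'=\frac{\lambda+\nu}{1+2\beta\nu},\qquad 4\beta(1-b)(r'-r)=\log(1+2\beta\nu)+\log\frac{1-2\beta+2\beta^2z'}{1-2\beta+2\beta^2z}.$$

The return map therefore has the form

$$T(r,z)=\big(r+\alpha-a+\psi_a(z),\ g_a(z)\big).$$

The functions $\psi_a$ and $g_a-(s-b^{1-a})$, and their first derivatives in $z$ and $\alpha$, are bounded by $\varepsilon=C\beta$. Hence $T$ maps $D$ into its interior. The maps $g_0,g_1$ have disjoint ranges. They are injective because (3) is linear and invertible.

**Step 2: The rotation number.** For a *past* $\mathbf a=(\dots,a_{-2},a_{-1})$ of letters, put

$$\zeta_j(\mathbf a)=g_{a_{-1}}\circ\dots\circ g_{a_{-j}}(0),\qquad \zeta=\lim_{j\to\infty}\zeta_j .$$

Then $|\zeta_j-\zeta_{j-1}|\le4\varepsilon^{j-1}$. Telescoping gives $\psi_{a_0}(\zeta(\mathbf a))=\sum_{j\ge0}\Psi_j$, where $\Psi_j$ depends only on $a_{-j},\dots,a_0$ and

$$(j+2)^2\sup|\Psi_j|\le C\varepsilon16^{-j}.\tag{A6}$$

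For $0<\rho<1$, identify $I=(\rho-1,\rho]$ with the circle $\mathbb R/\mathbb Z$. The rotation by $\rho$ is $R\omega=\omega+\rho-a(\omega)$, where $a(\omega)=1$ for $\omega>0$ and $a(\omega)=0$ otherwise. A *phase* $\omega\in I$ has the letters $a(R^i\omega)$, $i\in\mathbb Z$, and the past $\mathbf a(\omega)$. Finite blocks of these letters are called *rotation words*. Let

$$\bar\Psi(\alpha,\rho)=\int_I\psi_{a(\omega)}\big(\zeta(\mathbf a(\omega))\big)\,d\omega .$$

We have $|\bar\Psi|\le\varepsilon$. Since $|\partial_\alpha\zeta|\le C$, the function $\bar\Psi$ is $C\varepsilon$-Lipschitz in $\alpha$. On the circle, $a_{-i}=1$ exactly on the arc $(i\rho,(i+1)\rho]$. So the words $a_{-j}\dots a_0$ for $\rho$ and $\rho'$ differ on a set of measure at most $(j+1)^2|\rho-\rho'|$. By (A6), $\bar\Psi$ is also $C\varepsilon$-Lipschitz in $\rho$.

Consequently, the equation

$$\rho=\alpha+\bar\Psi(\alpha,\rho)\tag{A7}$$

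has a unique solution $\rho(\alpha)$ within $\varepsilon$ of $\alpha$, and $|\alpha-\alpha'|\le2|\rho(\alpha)-\rho(\alpha')|$. We keep the parameters for which $\rho=\rho(\alpha)$ satisfies

$$\operatorname{dist}(n\rho,\mathbb Z)\ge\gamma/n^2\quad\text{for all }n\ge1,\qquad \gamma=K\varepsilon.\tag{A8}$$

The large constant $K$ is fixed below, and the constants $C$ in Steps 3–5 do not depend on it. The discarded values of $s$ have measure $O(\gamma)=O(\beta)$.

**Step 3: A cohomological equation.** As a function of the phase, $\Psi_j$ is a left-continuous step function on the circle. It has jumps $d_i$ at $i\rho$, $0\le i\le j+1$, with sum zero.

Let $G_j$ be the left-continuous function on the circle with $G_j(0)=0$, with jump $d_0+\dots+d_{i-1}$ at $i\rho$ for $1\le i\le j+1$, and with constant slope $\ell_j$ equal to minus the sum of these jumps. Then $G_j\circ R-G_j-\Psi_j$ has no jumps and zero slope. It therefore equals $-\int\Psi_j$.

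On $I$, write $G_j=\ell_j\omega+H_j$. The function $H_j$ is constant on the $j+1$ intervals cut out by $2\rho,\dots,(j+1)\rho$. These intervals correspond bijectively to the rotation words $a_{-j}\dots a_{-1}$, because there are exactly $j+1$ such words (Morse and Hedlund 1940). We regard $H_j$ as a function of the last $j$ letters, and set it to zero on all other words. By (A6), $|\ell_j|$, $\sup|H_j|$ and the variation of $H_j$ on $I$ are at most $C\varepsilon16^{-j}$.

Put $\ell=1+\sum\ell_j=1+O(\varepsilon)$ and $H=\sum H_j$. Summing over $j$ and using (A7), we obtain for every past $\mathbf a$ and letter $a$

$$\alpha-a+\psi_a(\zeta(\mathbf a))=\ell(\rho-a)+H(\mathbf aa)-H(\mathbf a)+E(\mathbf aa).\tag{A9}$$

The $j$th term of the error $E$ vanishes when the last $j+1$ letters form a rotation word. Also $H_j(\mathbf a(0))=0$. Let $l(\mathbf a)$ be the length of the longest common final block of $\mathbf a$ and $\mathbf a(0)$. Then, for $L\ge0$,

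$$|H(\mathbf a)|\le C\varepsilon16^{-l(\mathbf a)},\qquad |E(\mathbf a)|\le C\varepsilon16^{-L}\ \text{ if $\mathbf a$ ends in a rotation word of length $L$}.\tag{A10}$$

We take $K$ so large that

$$|H(\mathbf a)|\le\frac{\ell\gamma}{4(l(\mathbf a)+2)^2}.\tag{A11}$$

**Step 4: The invariant set.** Define

$$\pi(\omega)=\big(\ell\omega+H(\mathbf a(\omega)),\ \zeta(\mathbf a(\omega))\big)\in D.$$

Let $\omega\neq0$ and $l=l(\mathbf a(\omega))$. One of the points $2\rho,\dots,(l+2)\rho$ lies between $0$ and $\omega$, so $|\omega|\ge\gamma/(l+2)^2$. By (A11), $|H(\mathbf a(\omega))|\le\ell|\omega|/4$, and this also holds at $\omega=0$. Thus $\pi(\omega)$ has the letter $a(\omega)$, and (A9) yields

$$T\circ\pi=\pi\circ R.$$

Let $\Lambda$ be the closure of $\pi(I)$. It lies in the interior of $D$. In the product topology, the closure $\Sigma$ of $\{\mathbf a(\omega):\omega\in I\}$ is a Cantor set. The intervals of Step 3 shrink to points, so the phase extends continuously to $\Sigma$. Hence $\pi$ extends to a continuous map from $\Sigma$ onto $\Lambda$. This map is injective, because $\zeta$ determines the past by Step 1. So $\Lambda$ is a Cantor set.

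The bound $|r|\ge3\ell|\omega|/4$ extends to $\Lambda$, and $0$ is interior to each interval of Step 3 that contains it. Thus $\pi(0)$ is the only point of $\Lambda$ with $r=0$. Since $T$ is continuous elsewhere, $T(\Lambda)\subset\Lambda$.

The step function $\zeta_j-\zeta_{j-1}$ has at most $j$ jumps in $I$. Hence $\pi$ has bounded variation, and $\Lambda$ has finite length. The closed range of the first coordinate of $\pi$, together with the intervals spanned by its jumps, covers an interval of length $1-O(\varepsilon)$. The jumps total $O(\varepsilon)$, so $\Lambda$ has positive length.

**Step 5: Every orbit in $D$ approaches $\Lambda$.** Let $(r_n,z_n)_{n\ge0}$ be an orbit with letters $a_n$. Put $a_n=0$ for $n<0$, and define

$$\mathbf a_n=(\dots,a_{n-2},a_{n-1}),\qquad \omega_n=(r_n-H(\mathbf a_n))/\ell.$$

Since $|z_n-\zeta(\mathbf a_n)|\le4\varepsilon^n$, (A9) gives

$$\omega_{n+1}=\omega_n+\rho-a_n+e_n,\qquad \ell|e_n|\le|E(\mathbf a_{n+1})|+4\varepsilon^{n+1}.$$

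Let $f_n=|\omega_n|$ if $a_n\neq a(\omega_n)$, and $f_n=0$ otherwise. Then $\ell f_n\le|H(\mathbf a_n)|$. The distance from $\omega_n$ to $I$ is at most $\eta/8+C\varepsilon<\min\{\rho,1-\rho\}$. Checking the two letters, we find

$$\operatorname{dist}(\omega_n+\rho-a_n,I)\le f_n,\qquad \operatorname{dist}(\omega_{n+1},I)\le\delta_n:=f_n+|e_n|.\tag{A12}$$

We prove by induction that $\delta_n\le C_1\varepsilon4^{-n}$. Here $C_1$ is chosen large compared with the constants $C$. Then $K$ is chosen so large that

$$\Delta_n:=11C_1\varepsilon2^{-n}<\gamma/(2n^2)\quad\text{for all }n\ge1.$$

For $n\le1$, the claim follows from (A10). Let $n\ge2$ and $L=\lceil n/2\rceil$. Define $\theta_{n-L},\dots,\theta_{n+1}$ by $\theta_n=\omega_n$ and $\theta_{i+1}=\theta_i+\rho-a_i$. By (A12) and the induction hypothesis,

$$\operatorname{dist}(\theta_i,I)\le\delta_{n-L-1}+\dots+\delta_{n-1}\le\Delta_n,\qquad n-L\le i\le n.$$

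We first bound $f_n$. Put $l=l(\mathbf a_n)$. If $l<L$, then $\theta_{n-l-1}-\omega_n=R^{-l-1}(0)\pm1$. By (A8), this number lies at distance at least $\gamma/(l+2)^2$ from $I$. Since $l+2\le n$, it follows that $|\omega_n|\ge\gamma/(2(l+2)^2)$. Using (A11) in this case and (A10) when $l\ge L$, we get

$$|H(\mathbf a_n)|\le\max\{\ell|\omega_n|/2,\ C\varepsilon4^{-n}\}.\tag{A13}$$

Hence $f_n\le C\varepsilon4^{-n}$. By (A12), $\theta_{n+1}$ is also within $\Delta_n$ of $I$.

We next bound $e_n$. Any two of the $\theta_i$ differ by less than $1+\gamma/n^2$. Their difference is congruent modulo $1$ to $\pm p\rho$ with $1\le p\le n$. By (A8), they therefore differ by less than $1$. A common translation of size at most $2\Delta_n$ moves them all into $I$, where they form an orbit of $R$ with letters $a_{n-L},\dots,a_n$. These letters thus form a rotation word, and (A10) gives $|e_n|\le C\varepsilon4^{-n}$. This completes the induction.

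Let $\tilde\omega_n\in I$ be the translate of $\theta_n$. It shares its current letter and its last $L$ letters with the orbit. Hence

$$|(r_n,z_n)-\pi(\tilde\omega_n)|=O(2^{-n}).$$

The numbers $\omega_n^*=\omega_n+\sum_{i\ge n}e_i$ satisfy $\omega^*_{n+1}=\omega^*_n+\rho-a_n$ and $\omega_n^*-\omega_n=O(4^{-n})$. Since $\rho$ is irrational, $\tilde\omega_n$ visits every subinterval of $I$ infinitely often, for even as well as odd $n$. As $\pi$ is left-continuous, both subsequences of the orbit accumulate at all of $\Lambda$.

**Step 6: Asymptotic phase.** For fixed $z_0$, the difference $r_n-r_0$ takes at most $2^n$ values. So the set of $r_0$ with $|r_n|<3^{-n}$ has measure at most $2(2/3)^n$. By the Borel–Cantelli lemma and Fubini's theorem, almost every orbit has $|r_n|\ge3^{-n}$ for all large $n$.

By (A13), the numbers $r_n$, $\omega_n$ and $\omega_n^*$ then eventually have the same sign. From that point on, $\omega^*_{n+1}$ lies in $I$ and follows $R$, with the letters of the orbit. Thus $(r_n,z_n)-\pi(\omega_n^*)\to0$ exponentially fast.

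**Step 7: Return to map $M$.** Identify $(r,z)\in D$ with the point $(bX-(1-b)U,\ X)$ of the phase plane. This is a smooth change of coordinates. On $D$ we have $M^i=J_C^i$ for $i<j$, and $M^j=-T$. The set $\Lambda_0=\Lambda\cap\{r\le0\}$ is the closure of $\pi((\rho-1,0])$ and is again a Cantor set. Put

$$\mathcal A^+=J_C^m\Lambda_0\cup\bigcup_{i=0}^{m-1}J_C^i\Lambda,\qquad \mathcal A=\mathcal A^+\cup(-\mathcal A^+).$$

Step 4 gives $M(\mathcal A)\subset\mathcal A$ and part (2).

For $i<m$, the set $M^iD$ is a neighborhood of $J_C^i\Lambda$. At points of $J_C^m\Lambda_0$ we have $|x|>1$, so $M$ is continuous there and sends nearby points into $-D$. Hence all trajectories starting near $\mathcal A$ enter $D$, and Step 5 gives part (1).

Finally, put $\mu=m+1-\rho$. For $\omega\in I$ and integers $0\le i<m+1-a(\omega)$, define

$$\Phi(\omega+i)=-U+b^i(U+X),$$

where $(X,U)$ corresponds to $\pi(\omega)$. The arguments cover $(\rho-1,m]$ exactly once. This interval has length $\mu$, and we extend $\Phi$ by $\Phi(\tau+\mu)=-\Phi(\tau)$. Since

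$$\omega+m+1-a(\omega)=R\omega+\mu,$$

every sequence $\Phi(\tau+t)$ solves (1). Preimages of null sets under $M$ are null, so Step 6 gives part (3). ∎

### Proof of part (4) of Proposition 2

Consider an oscillating trajectory in limit (i). By (A3),

$$\limsup v\le s/(2-c)=s/(2b)+O(\beta)<1/b.$$

So (A5) eventually forces $j\ge m$. Long steps then raise $v$ by at least $s-2b-O(\beta)>0$, while short steps lower it by $2-s+O(\beta)>0$. Since $v$ is positive and bounded, some short step is followed by a long one. By (A1) and (A5), the state between them satisfies

$$s-1-O(\beta)\le v\le1+O(\beta),\qquad z=s-1+O(\beta).$$

It lies in $D$, so the trajectory is attracted to $\mathcal A$. ∎

### Proof of Proposition 3

Take $m=1$ in (4). Region R2 corresponds to $0<s<2/(1-b)$, and $c=2$ to $s=1/(1-b)$. Since $dc/ds<2b$, it suffices to treat $(0,1)$ and $(1,2)$ up to sets of $s$ of measure $o(1)$.

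(1) Fix an irrational $s_0\in(0,1)$. Suppose that a trajectory oscillates, with $s$ close to $s_0$ and $b$ small. By (A5), eventually

$$v'\equiv v+s+O(b)\pmod 2 .$$

Short steps lower $v$ by at least $1/2$, and long steps end at $v'\le1+s+O(b)$. So eventually $0<v\le1+s+O(b)$.

Choose $N$ such that any $N$ consecutive points of the rotation by $s_0$ are $(1-s_0)/8$-dense in $\mathbb R/2\mathbb Z$. If $|s-s_0|$ and $b$ are small enough, then within $N$ steps $v$ comes within $(1-s_0)/4$ of the midpoint of the arc $(1+s_0,2)$. This is a contradiction. By compactness, global attraction holds on any compact set of irrationals in $(0,1)$ once $b$ is small. Such sets have measure arbitrarily close to $1$.

(2) Fix $\eta>0$. For small $b$, Proposition 2 provides $\mathcal A$ for all $s\in[1+b+\eta,2-\eta]$ outside a set of measure $O(b)$. The proof of its part (4) applies in limit (ii), where $j\ge m$ holds automatically. Since $\eta$ is arbitrary, the result follows. ∎

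# Appendix B

### Proof of Proposition 4

By time reversal, we may assume $b\le1$.

**Step 1: Little expansion.** Let $A$ be the product of the $n$ matrices used by a path bounded by $B$, and put $S_n=1+b+\dots+b^n$. We claim that

$$\|A\|\le CS_n^2,\tag{B1}$$

with $C$ independent of $n$ and of the path.

Let $y_t$ solve the linear equation (1) with the coefficients $\sigma_t$ of the path, and let $|y_{-1}|,|y_0|\le1$. The Wronskian $\mathcal W_t=x_ty_{t+1}-x_{t+1}y_t$ satisfies $\mathcal W_t=b\mathcal W_{t-1}$, so $|\mathcal W_t|\le2Bb^{t+1}$. For consecutive active periods $t<t'$,

$$x_{t'}=x_t+(1+b+\dots+b^{t'-t-1})(x_{t+1}-x_t),$$

and the same holds for $y$. Since $|x_tx_{t'}|>1$,

$$\Big|\frac{y_{t'}}{x_{t'}}-\frac{y_t}{x_t}\Big|\le\sum_{i=t}^{t'-1}|\mathcal W_i|.$$

The inactive stretches at the beginning and end of the path contribute powers of $J_C$, of norm $O(S_n)$. Hence, in every active period, $y_t$ and $y_{t+1}=(\mathcal W_t+x_{t+1}y_t)/x_t$ are $O(S_n)$. This proves (B1).

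For discontinuous maps, lack of expansion alone does not imply zero entropy (Kruglikov and Rypdal 2005b). We also use the injectivity of $M$.

**Step 2: Small multiplicity.** An *$n$-cell* is a nonempty set of all initial points with a given itinerary of length $n$. It is a finite intersection of open or closed half-planes, and $M^n$ acts on it as an invertible linear map. Let $K_n$ be the largest number of $n$-cells whose closures share a point. We claim that $K_n=e^{o(n)}$.

Fix $r$. Take the preimages of the lines $x=\pm1$ under all products of fewer than $r$ matrices $J_C,J_F$. They divide the plane into finitely many faces, namely open regions, open edges and vertices. Each face lies in a single $r$-cell. Let $E_r$ be the number of pairs consisting of a vertex and an edge leaving it.

Consider the $n$-cells $Z$ whose closures contain a given point $p$, and let $A_Z$ be their matrices. The convex sets $Z'=A_ZZ$ are pairwise disjoint because $M$ is injective. Call $Z$ *exceptional* if $A_Zp$ is a vertex and $Z'$ contains an initial segment of an edge leaving it. By disjointness, at most $E_r$ cells are exceptional.

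For any other $Z$, the set $Z'$ meets at most three faces near $A_Zp$. This is clear if $A_Zp$ is not a vertex. If it is, then $Z'\setminus\{A_Zp\}$ is locally a cone that avoids all edges and has at most two components. It therefore meets at most two open regions. We conclude that

$$K_{n+r}\le3K_n+3^rE_r.$$

Thus $\limsup n^{-1}\log K_n\le r^{-1}\log3$ for every $r$, which proves the claim.

**Step 3: Counting.** Fix $r$ and let $Q=[-B,B]^2$. By compactness there is $d>0$ such that every subset of $Q$ of diameter at most $d$ meets at most $K_r$ of the $r$-cells.

Take such a subset, discard the points that leave $Q$ within $r$ steps, and split the rest by $r$-cells. By (B1), each piece has an image under $M^r$ of diameter at most $Cr^2d$. This image can be divided into at most $C'r^4$ sets of diameter at most $d$, with $C'$ independent of $r$. Iterating, we see that the number $N(n)$ of itineraries satisfies

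$$\limsup_{n\to\infty}\frac{\log N(n)}{n}\le\frac{\log(C'r^4K_r)}{r}.$$

The right side tends to zero as $r\to\infty$. By (B1), each cell contains only polynomially many $\delta$-separated bounded paths. This proves part (1).

In the stability box, choose $B$ so that every trajectory eventually stays in $Q$. For each $n$, all accumulation points then lie in the union of $N(n)$ parallelograms $A_ZQ$. The larger singular value of $A_Z$ is bounded by (B1). The smaller is at most $b^{n/2}$, since $\det A_Z=b^n$. So $CN(n)b^{-n/2}$ discs of radius $b^{n/2}$ cover the accumulation points, and their upper box dimension is at most one. They include the segment $S^*$, which proves part (2). ∎

### Proof of the Corollary

The bijection $M$ multiplies areas by $b>1$. The successive preimages of any disc therefore have summable areas. By the Borel–Cantelli lemma, almost every trajectory visits each disc only finitely often.

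For the second assertion, apply Proposition 2 to the parameters $(1/b,c/b)$ and reverse time. This gives the bounded solutions $x_t=\Phi(\tau-t)$ for a positive-measure set of $c$. ∎
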